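\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{Quantitative thermo-acoustic imaging:\\ The exact formula from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the formula of Ammari, Garnier, Jing and
Nguyen that expresses the absorption coefficient in terms of thermo-acoustic
data. We write each of the $d+1$ electric fields as a multiple of the first
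and apply the product rule. One case of the resulting identity is a Riccati
equation, the other $d$ cases give its solution in terms of the data, and the
formula is its imaginary part. The argument needs no energy balance, no
transport equation and no reconstruction of a field. It never differentiates
the absorption coefficient, which may be merely bounded and measurable.
\end{abstract}

\bigskip

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35R30, 35J05}

\section{Introduction}

Thermo-acoustic tomography couples two kinds of waves. Microwaves heat a
tissue, and the ultrasound that the tissue then emits is used to locate the
heat. This yields a map of the absorbed energy, in which the absorption
coefficient is multiplied by the unknown intensity of the electric field.
Separating the two factors is the quantitative step of the method
\cite{AC,BRUZ}. Ammari, Garnier, Jing and Nguyen
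\cite[Theorem 3.3]{AGJN} found a closed formula that does so. Our aim is to
give a simpler proof of their theorem.

We first fix the notation. Let $X\subset\R^d$, $d=2$ or $3$, be a smooth
bounded domain with outward normal $\nu$. Let $k>0$, and let
$q\in L^\infty(X)$ be positive. Given $g_1,\ldots,g_{d+1}\in L^2(\partial X)$,
the fields $u_j\in H^1(X)$ are the weak solutions of
\begin{equation}\label{eq:helmholtz}
\begin{aligned}
 &(\Delta+k^2+ikq)u_j=0, && x\in X,\\
 &\nu\cdot\nabla u_j-iku_j=g_j, && x\in\partial X.
\end{aligned}
\end{equation}
Throughout, the product $z\cdot w=\sum_l z_lw_l$ on $\C^d$ is bilinear, with
no complex conjugation. The inverse problem is to find $q$ from the data
\begin{equation}\label{eq:data}
 E_j=q\,u_j\overline{u_1},\qquad j=1,\ldots,d+1 .
\end{equation}
As observed in \cite{AGJN}, these are combinations of measured energies, since
\eqref{eq:helmholtz} is linear and
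\[
 2E_j=q|u_j+u_1|^2+iq|u_j+iu_1|^2-(1+i)\big(q|u_1|^2+q|u_j|^2\big).
\]

The derivation in \cite{AGJN} starts from the quotients $E_j/E_1=u_j/u_1$. It
proves a balance law for the flux $\Im(\overline{u_1}\nabla u_1)$, then a
linear system coupling this flux with $\nabla\log(q/E_1)$. It solves the
system, differentiates the flux, and eliminates both the flux and $\nabla q$.

The shortest route to $q$ that we know in the literature is that of Bal and
Uhlmann \cite{BU1,BU2}, who treat general elliptic equations with H\"older
coefficients. They derive a drift equation for the quotients and solve it
algebraically for the drift. From the drift they recover a multiple $v$ of
$u_1$, and then they compute $\Delta v/v$. Ren and Soedjak
\cite[Theorem 3.1]{RS} need only two fields, but recover $u_1^2$ by solving a
transport equation before computing $\Delta u_1/u_1$. These are procedures for
finding $q$, and a further calculation is needed to turn them into the formula
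of \cite{AGJN}.

Here we keep the trivial quotient $u_1/u_1=1$ alongside the others and do one
calculation for all $d+1$ of them. The trivial quotient then supplies the
equation for $q$, so that the recovery of $u_1$ and the further calculation
both disappear. The ingredients are not new. The use of quotients comes from
\cite{AGJN,BU1}, and our equations for the nontrivial quotients are the drift
equations of \cite[Section 2]{BU2}. Conjugating the Laplacian by a function
and passing from a Schr\"odinger equation to a Riccati equation are classical
devices; see, for example, \cite{PT} for the latter. Our contribution is to
arrange them into one identity, valid for rough $q$. The saving is large
relative to \cite{AGJN} and more modest relative to \cite{BU2}. The monograph
\cite{AC} also treats this problem, but we have not been able to compare its
presentation with ours.

In Section \ref{sec:prelim} we recall the hypothesis on the boundary data and
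record the regularity of the fields. Section \ref{sec:formula} contains the
proof of the formula, followed by some extensions. No result of the works
above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

The hypothesis is that of \cite[Definition 2.1]{AGJN}.

\begin{definition}\label{def:proper}
We call $(g_j)_{j=1}^{d+1}$ a \textbf{proper set of measurements} if, at every
point of $X$,
\begin{itemize}
 \item[(i)] $u_1\neq0$;
 \item[(ii)] the square matrix $M$ with rows $(u_j,\nabla^Tu_j)$,
 $1\le j\le d+1$, is invertible.
\end{itemize}
\end{definition}

These pointwise conditions make sense by the next proposition, which a reader
interested only in smooth $q$ may skip.

\begin{proposition}\label{prop:reg}
Each $u_j$ belongs to $W^{2,4}_{\loc}(X)\subset\mathcal C^1(X)$.
\end{proposition}

\begin{proof}
Since $d\le3$, we have $u_j\in H^1(X)\subset L^4(X)$, and so
$\Delta u_j\in L^4(X)$. A locally integrable function with Laplacian in
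$L^p_{\loc}$, $1<p<\infty$, lies in $W^{2,p}_{\loc}$ (by
\cite[Theorem 9.9]{GT} and Weyl's lemma). The inclusion in $\mathcal C^1(X)$
is the Sobolev embedding for $4>d$.
\end{proof}

Because $4>d$, the space $W^{1,4}_{\loc}(X)$ consists of continuous functions.
It is closed under multiplication and under division by its nowhere vanishing
elements, and the usual rules of differentiation hold in it. Every function
differentiated in the proof below lies in this space, and equalities involving
second derivatives are meant almost everywhere.

\section{The exact formula}\label{sec:formula}

Let $(g_j)_{j=1}^{d+1}$ be a proper set of measurements. Put
\[
 V=k^2+ikq,\qquad b=\frac{\nabla u_1}{u_1},\qquad
 \alpha_j=\frac{E_j}{E_1}=\frac{u_j}{u_1},\quad 1\le j\le d+1 .
\]
Thus $\alpha_1=1$. We also set
\begin{equation}\label{eq:A}
 A=(\partial_l\alpha_{j+1})_{j,l=1,\ldots,d},\qquad
 \Delta\alpha=(\Delta\alpha_2,\ldots,\Delta\alpha_{d+1})^T .
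\end{equation}
The vector $\Delta\alpha$ is the divergence of $A$ taken row by row, written
$(\nabla^TA^T)^T$ in \cite{AGJN}.

\begin{lemma}\label{lem:identity}
The matrix $A$ is invertible at every point of $X$, and for $1\le j\le d+1$,
\begin{equation}\label{eq:identity}
 \Delta\alpha_j+2b\cdot\nabla\alpha_j+(\dv b+b\cdot b+V)\,\alpha_j=0 .
\end{equation}
\end{lemma}

\begin{proof}
The product rule applied to $u_j=u_1\alpha_j$ gives
\begin{equation}\label{eq:product}
 \nabla u_j=u_1(\nabla\alpha_j+\alpha_jb).
\end{equation}
Hence column operations turn the rows of $M$ into
$u_1(\alpha_j,\nabla^T\alpha_j)$. The first of these is $u_1(1,0,\ldots,0)$,
so $u_1^{d+1}\det A=\det M\neq0$. Next, the divergence of \eqref{eq:product} is
\[
 -Vu_1\alpha_j
 =u_1b\cdot(\nabla\alpha_j+\alpha_jb)
 +u_1(\Delta\alpha_j+b\cdot\nabla\alpha_j+\alpha_j\dv b),
\]
and division by $u_1$ gives \eqref{eq:identity}.
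\end{proof}

Now let $a=A^{-1}\Delta\alpha$. For $j=1$, identity \eqref{eq:identity} says
that
\begin{equation}\label{eq:riccati}
 \dv b+b\cdot b+V=0 .
\end{equation}
The other $d$ cases therefore read $\Delta\alpha+2Ab=0$, that is, $b=-a/2$.
Substituting this in \eqref{eq:riccati}, we get
\begin{equation}\label{eq:complex}
 k^2+ikq=\tfrac12\dv a-\tfrac14\,a\cdot a .
\end{equation}
Since $\Im(a\cdot a)=2\,\Re(a)\cdot\Im(a)$, taking imaginary parts completes
the proof of the following theorem, which is \cite[Theorem 3.3]{AGJN}.

\begin{theorem}\label{thm:main}
Let $q\in L^\infty(X)$ be positive and let $(g_j)_{j=1}^{d+1}$ be a proper set
of measurements. Then the matrix $A$ in \eqref{eq:A} is invertible throughout
$X$, the field $a=A^{-1}\Delta\alpha$ belongs to $W^{1,4}_{\loc}(X)$, and
\begin{equation}\label{eq:formula}
 q=\frac{-\Re(a)\cdot\Im(a)+\dv\Im(a)}{2k}
\end{equation}
almost everywhere in $X$.
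\end{theorem}

\begin{remark}
If $q$ is continuous, then \eqref{eq:complex} shows that $\dv a$ has a
continuous representative, with which \eqref{eq:formula} holds at every point.
If $q$ jumps, so do the data $E_j$. This does no harm, since only their
quotients are differentiated.
\end{remark}

\begin{remark}
Condition (i) can be dropped. Assume (ii) only, and let $Z=\{u_1=0\}$. On $Z$
the first row of $M$ is $(0,\nabla^Tu_1)$, so $\Re u_1$ or $\Im u_1$ has a
nonzero gradient. Hence $Z$ lies locally in a $\mathcal C^1$ hypersurface and
has measure zero. The proof above is local, so it gives \eqref{eq:formula}
almost everywhere, with the derivatives taken in the open set $X\setminus Z$.
The data also determine $Z$. Indeed, the first column of $M$ never vanishes,
so $Z$ is the set of points near which some $\alpha_j$ is unbounded.
\end{remark}

\begin{remark}
The proof uses neither the boundary condition nor the form of $V$, and the
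common factor $q\overline{u_1}$ of the data cancels at the first step. Thus
$V=\frac12\dv a-\frac14a\cdot a$ for any complex $V\in L^\infty(X)$, given
solutions of $(\Delta+V)u_j=0$ satisfying (i) and (ii) and data
$E_j=\lambda u_j$ with $\lambda\neq0$ almost everywhere. In particular,
\eqref{eq:formula} is unchanged if the refractive index and the Gr\"uneisen
coefficient are variable and unknown. That $q$ is still determined in this
case is known from \cite{BU2,RS}.
\end{remark}

\begin{remark}
In one dimension $a=\alpha_2''/\alpha_2'$, and \eqref{eq:complex} becomes the
classical fact that the quotient of two independent solutions of $u''+Vu=0$
has Schwarzian derivative $a'-\frac12a^2=2V$. Formula \eqref{eq:formula} is
the imaginary part of its analogue in $d$ dimensions.
\end{remark}

\section{Conclusion}

We have obtained the exact formula of \cite{AGJN} from the product rule
\eqref{eq:product} and its divergence, for any bounded positive absorption
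coefficient. The same lines recover the whole complex potential and show that
the reference field may be allowed to vanish. The construction of proper sets
of measurements and the effect of noise are separate questions, which we have
not considered here and for which we refer to \cite{AGJN}.

\end{document}
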